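\documentclass[11pt,a4paper,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathsf{b}}
\newcommand{\x}{\mathrm{x}}
\newcommand{\tr}{^{\!\top}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\ba}{\mathbf{a}}
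\newcommand{\be}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bsig}{\boldsymbol{\sigma}}
\newcommand{\bom}{\boldsymbol{\omega}}
\newcommand{\Hol}{\mathrm{H}}
\newcommand{\Li}{\operatorname{Li}_2}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\CS}{CS}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Hess}{Hess}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[A short proof of the volume conjecture for FAMED triangulations]
{A short proof of the Andersen--Kashaev volume conjecture\\ for FAMED geometric triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ben Aribi and Wong proved that a FAMED triangulation of a one-cusped hyperbolic
$3$-manifold has a Jones function in Teichm\"uller TQFT. When the triangulation
is geometric, they expressed the asymptotics of this function through the
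Neumann--Zagier potential and the $1$-loop invariant. We give a short proof of
their theorem, with the same hypotheses, constants and error term, and obtain
their asymptotic formula for the partition function at the same time.

The proof has two ingredients. The first is an expansion of Faddeev's quantum
dilogarithm whose error is $O(\hbar)$ on a whole horizontal band, so that the
contour of integration never has to be cut. The second is a linear change of
variables after which the partition function and the Jones function are integrals
of one function, over $N$ and $N-1$ variables, and their $1$-loop terms are the
determinant and a minor of one Hessian matrix.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A volume conjecture predicts that the hyperbolic volume of a $3$-manifold can be
read from the semi-classical behaviour of a quantum invariant. A proof usually
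has a combinatorial half, which puts the invariant in a suitable integral form,
and an analytic half, which estimates the integral.

For the Teichm\"uller TQFT of Andersen and Kashaev \cite{AK}, Ben Aribi and Wong
\cite{BAW} turned the first half into a condition on triangulations, called
FAMED, and carried out the second half for all FAMED geometric triangulations.
In this paper we give a shorter proof of their result. It uses the symplectic
relations of Neumann and Zagier, the existence of flattenings, and standard
identities for the classical and quantum dilogarithms. These are all stated in
Section~\ref{sec:prelim}. Every estimate that we need is proved here.

\subsection{FAMED ideal triangulations}\label{sub:FAMED}

Throughout, $M$ is an oriented one-cusped hyperbolic $3$-manifold with trivial
second homology, and $X$ is an ordered ideal triangulation of $M$. It has $N$
tetrahedra $T_k$, with signs $\varepsilon_k=\pm1$, as well as $2N$ faces and $N$
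edges $E_j$. Let $\mathcal E$ be the diagonal matrix of the signs. For
$p=0,1,2,3$, let $\mathcal X_p$ be the $N\times 2N$ matrix whose $k$-th row is the
indicator of the face of $T_k$ opposite to the vertex $p$. Put
$$
\mathcal A=\begin{pmatrix}\mathcal X_0-\mathcal X_1+\mathcal X_2\\
\mathcal X_2-\mathcal X_3\end{pmatrix},\qquad
\mathcal B=\begin{pmatrix}0\\ \mathcal E\end{pmatrix}.
$$
Fix an essential simple closed curve $l$ on the cusp torus $\partial M$. Let
$\bA,\bB$ be the Neumann--Zagier matrices of the edges $E_1,\dots,E_{N-1}$ and
the curve $l$, and let $m$ be a simple closed curve with intersection number $1$
with $l$ (see Section~\ref{sub:NZ}). We write $\mathscr A_X$ for the space of
angle structures on $X$.

\begin{definition}[\cite{BAW}]\label{def:FAMED}
The triangulation $X$ is \emph{FAMED} for $l$ if $\mathscr A_X\neq\emptyset$, the
matrices $\mathcal A$ and $\bB$ are invertible, and
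\begin{equation}\label{eq:FAMED}
\bB^{-1}\bA=\mathcal X_0\mathcal A^{-1}\mathcal B
+(\mathcal X_0\mathcal A^{-1}\mathcal B)\tr+\frac{\mathcal E+\mathrm{Id}_N}{2}.
\end{equation}
\end{definition}

For instance, Thurston's triangulation of the figure-eight knot complement is
FAMED for the preferred longitude, and both sides of \eqref{eq:FAMED} equal
$\mathrm{diag}(-1,2)$. We return to it in Example~\ref{ex:41}.

\subsection{Asymptotics of Jones functions}

The Andersen--Kashaev volume conjecture \cite[Conjecture 1(1),(3)]{AK} asks that
the partition function $\mathscr Z_\hbar(X,\alpha)$ be a Laplace transform of a
\emph{Jones function}, which does not depend on the angle structure $\alpha$, and
that the value of this function at $0$ decay at the rate $\Vol(M)$. It was
established for $4_1$ and $5_2$ in \cite{AK}, and for all hyperbolic twist knots by
Ben Aribi, Gu\'eritaud and Piguet-Nakazawa \cite{BAGPN}. The following statement
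is the main theorem of \cite{BAW}. Through the computer search of \cite{BAGW}, it
applies to more than $42{,}000$ knots.

We denote complex and angular holonomies by $\Hol^\C_\gamma(\bz)$ and
$\Hol^\R_\gamma(\alpha)$. As in \cite{BAW}, the curve $\hat m$ below is a rational
class, and its holonomies are defined by linearity. The $1$-loop invariant $\tau$
and the analytic function $R$ are defined in \eqref{eq:tau} and \eqref{eq:R}.

\begin{theorem}[Ben Aribi--Wong]\label{thm:J}
Suppose that $X$ is FAMED for $l$. There is a number $q\in\Q$ such that the
following holds with $\hat m=m+ql\in H_1(\partial M;\Q)$.
\begin{enumerate}
\item There are an open horizontal band $\mathcal W\subset\C$ and a function
$\mathfrak J_X(\hbar,\x)$, holomorphic in $\x\in\mathcal W$, such that for all
$\alpha\in\mathscr A_X$ and all $\hbar>0$,
$$
|\mathscr Z_\hbar(X,\alpha)|=\left|\int_{\R+i\mu_X(\alpha)}
\mathfrak J_X(\hbar,\x)\,e^{\frac{\x\lambda_X(\alpha)}{4\pi\hbar}}\,d\x\right|,
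$$
where $\lambda_X(\alpha)=\Hol^\R_l(\alpha)$ and
$\mu_X(\alpha)=\Hol^\R_{\hat m}(\alpha)$.
\item Suppose in addition that $X$ is geometric. There is a disc
$\mathcal O\subset\mathcal W$ centered at $0$ such that, for each
$\x\in\mathcal O$, the edge equations have exactly one solution $\bz_\x$ with
positive imaginary parts and $\Hol^\C_{\hat m}(\bz_\x)=\x$. As $\hbar\to0^+$,
$$
|\mathfrak J_X(\hbar,\x)|=
\left|\frac{\exp\left(\frac i\pi R(\bz_\x)\right)}
{2\pi\sqrt\hbar\,\det\mathcal A\,\sqrt{4\det\bB^{-1}}}\cdot
\frac{\exp\left(\frac{i}{2\pi\hbar}\phi_{\hat m,l}(\x)\right)}
{\sqrt{\pm\tau(M,\hat m,X,\bz_\x)}}\right|\big(1+O(\hbar)\big).
$$
Here $\phi_{\hat m,l}$ is the Neumann--Zagier potential function, that is, the
holomorphic function on $\mathcal O$ with
$$
\phi_{\hat m,l}'(\x)=\tfrac12\Hol^\C_l(\bz_\x),\qquad
\phi_{\hat m,l}(0)=i\big(\Vol(M)+i\CS(M)\big).
$$
In particular,
$\displaystyle\lim_{\hbar\to0^+}2\pi\hbar\log|\mathfrak J_X(\hbar,0)|=-\Vol(M)$.
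\end{enumerate}
\end{theorem}

Theorem~\ref{thm:J} is proved in Section~\ref{sec:J}. The proof also shows that
the error term is uniform on compact subsets of $\mathcal O$.

\subsection{Asymptotics of the partition functions}

The same argument gives the other asymptotic theorem of \cite{BAW}, which concerns
the partition function itself. We write $\Vol(\alpha)$ and $\Vol(\bz)$ for the sum
of the volumes of the ideal tetrahedra with angles $\alpha$ or with shapes $\bz$.

\begin{theorem}[Ben Aribi--Wong]\label{thm:Z}
Suppose that $X$ is FAMED for $l$, and let $\alpha\in\mathscr A_X$.
\begin{enumerate}
\item We have
$$
\limsup_{\hbar\to0^+}2\pi\hbar\log|\mathscr Z_\hbar(X,\alpha)|\leq
-\sup\{\Vol(\alpha')\mid\alpha'\in\mathscr A_X,\
\lambda_X(\alpha')=\lambda_X(\alpha)\}.
$$
\item If the edge equations have a solution $\bz$ with positive imaginary parts
and $\Hol^\C_l(\bz)=i\lambda_X(\alpha)$, then
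$$
|\mathscr Z_\hbar(X,\alpha)|=
\left|\frac{\exp\left(\frac i\pi R(\bz)\right)}{\det\mathcal A\,\sqrt{2\det\bB^{-1}}}
\cdot\frac{\exp\left(-\frac{1}{2\pi\hbar}\Vol(\bz)\right)}
{\sqrt{\pm\tau(M,l,X,\bz)}}\right|\big(1+O(\hbar)\big).
$$
In particular, $2\pi\hbar\log|\mathscr Z_\hbar(X,\alpha)|$ tends to $-\Vol(\bz)$,
the negative of the volume of the hyperbolic cone structure defined by $\bz$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:Z} is proved in Section~\ref{sub:expansion}.

\subsection{Comparison with earlier proofs}

We keep the general plan of \cite{AK,BAGPN,BAW}. An angle structure prescribes a
horizontal contour (see also \cite{Di}), and the real part of a potential function
is concave on it. The critical points of the potential solve the gluing equations,
and its Hessian gives the $1$-loop invariant, as in \cite{DG}. The proof becomes
shorter because of two changes.

\smallskip
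\emph{One estimate for the quantum dilogarithm.} In \cite{BAW}, the function
$\Phi_\B$ is first approximated in terms of $\B$, and the result is then converted
to $\hbar$. This produces two estimates. One holds on a whole band, but only up to
a bounded factor, and rests on three lemmas of \cite[Section 7]{BAGPN}. The other
has error $O(\hbar)$, but only on compact sets (see
\cite[Propositions 2.5 and 2.6]{BAW}). The contour must therefore be cut in two,
with a tail estimate for one part and a saddle point theorem for the other. The
recent paper \cite{W2} relies on the same two estimates. We work with $\hbar$ from
the start, and the addition formula for $\coth$ then gives an error $O(\hbar)$ on
the whole band (Proposition~\ref{prop:Phi}). After this, rescaling the whole
contour is enough (Lemma~\ref{lem:Laplace}).

\smallskip
\emph{One potential function.} In \cite[Section 4]{BAW}, the Jones function is
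obtained by eliminating a shape variable, and its potential is studied separately.
Its Hessian is found from a block factorization along the curve of critical points,
a non-degeneracy result for the cusp shape, and the change of curve formula of
\cite{PW}. We substitute $\Log\bz=i\pi\bff-\bB\tr\bs$, where $\bff$ comes from a
flattening. The first $N-1$ partial derivatives of the potential become the edge
equations, and $2s_N$ becomes the holonomy of $\hat m$. The Jones function is then
the state integral with the last integration omitted, and its $1$-loop term is a
principal minor of the Hessian (Proposition~\ref{prop:W}). Variables attached to
edges are used in \cite{KLV,W2}, and Wong \cite{W1} uses the transpose of a row
reduced form of $\bB$ to parametrize the contour when $\bB$ is singular. Our use of
them here is to treat both theorems with a single computation.

\smallskip
Other recent work widens the range of the theorems. Wong \cite{W1} extends them,
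with further arguments, to generalized FAMED triangulations that may contain flat
tetrahedra; we do not treat that extension. The preprint \cite{Kam} derives
\eqref{eq:FAMED} from the invertibility of $\mathcal A$ for knots in $\mathbb S^3$,
and takes its analysis from \cite{W1}.

\subsection{Outline of the paper}

Section~\ref{sec:prelim} fixes notation and proves the two analytic tools. In
Section~\ref{sec:Z} we introduce the potential function, rewrite the partition
function, and prove the asymptotic formula (Proposition~\ref{prop:asymp}) from which
both theorems follow. We deduce Theorem~\ref{thm:Z} there, and
Theorem~\ref{thm:J} in Section~\ref{sec:J}.

\section{Preliminaries}\label{sec:prelim}

Vectors are columns, the dot product is bilinear, and $\be_N$ is the last standard
basis vector. The principal logarithm $\Log$ acts on vectors entry by entry, and
$\Delta_{\bv}$ is the diagonal matrix with diagonal $\bv$.

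\subsection{Shapes and angle structures}

A \emph{shape structure} is a vector $\bz\in\C^N$ with all $\Im z_k>0$. Put
$z_k'=1/(1-z_k)$ and $z_k''=1-1/z_k$, so that $\Log z_k+\Log z_k'+\Log z_k''=i\pi$.
The edges $01$, $02$, $03$ of $T_k$, and their opposite edges, carry
$z_k,z_k'',z_k'$ if $\varepsilon_k=1$, and $z_k,z_k',z_k''$ if $\varepsilon_k=-1$.
The arguments $(a_k,a_k',a_k'')$ of $(z_k,z_k',z_k'')$ are positive with sum $\pi$,
and each such triple comes from exactly one $z_k$.

Let $\omega_j(\bz)$ be the sum of the logarithms of the shapes around $E_j$, minus
$2\pi i$. The \emph{edge equations} are $\omega_j=0$. Since
$\omega_1+\dots+\omega_N=0$, only those with $j<N$ are needed. An \emph{angle
structure} $\alpha$ is the family of arguments of a shape structure $\bz(\alpha)$
with $\Im\omega_j=0$ for all $j<N$.

For a normal curve $\gamma$ in the cusp triangulation, $\Hol^\C_\gamma(\bz)$ is the
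sum of the logarithms of the shapes at the corners that $\gamma$ cuts off, with
sign $+$ on its left and $-$ on its right. We put
$\Hol^\R_\gamma(\alpha)=\Im\Hol^\C_\gamma(\bz(\alpha))$. The triangulation is
\emph{geometric} if some shape structure satisfies the edge equations and
$\Hol^\C_l=0$. This shape structure then defines the complete hyperbolic metric,
so it also satisfies $\Hol^\C_m=0$ and has volume $\Vol(M)$ (see \cite{Th,NZ}).

\subsection{Neumann--Zagier datum and the 1-loop invariant}\label{sub:NZ}

After eliminating $\Log\bz'$, the logarithmic sum attached to an edge or a
peripheral curve $\gamma$ takes the form
$A_\gamma\cdot\Log\bz+B_\gamma\cdot\Log\bz''+\text{constant}$, with
$A_\gamma,B_\gamma\in\Z^N$. Let $\bA_\gamma$ and $\bB_\gamma$ be the square matrices
whose rows are those of $E_1,\dots,E_{N-1}$ and $\gamma$. Thus $\bA=\bA_l$ and
$\bB=\bB_l$. For $\gamma=m+ql$ we define the last row by linearity. We use two
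classical facts.

First, the pairing $A_\gamma\cdot B_{\gamma'}-B_\gamma\cdot A_{\gamma'}$ vanishes
if $\gamma$ or $\gamma'$ is an edge, and is twice the intersection number if both
are peripheral curves \cite{NZ,N}. With $m$ oriented as in \cite[Section 4.1]{BAW},
this gives
\begin{equation}\label{eq:symp}
\bA\bB\tr=\bB\bA\tr,\qquad \bA B_m-\bB A_m=2\be_N .
\end{equation}

Second, there is a \emph{strong flattening} \cite[Lemma 6.1]{N}. It consists of
vectors $\bff,\bff',\bff''\in\Z^N$ with $f_k+f_k'+f_k''=1$, such that replacing
$\Log\bz,\Log\bz',\Log\bz''$ by $i\pi\bff,i\pi\bff',i\pi\bff''$ makes all the
$\omega_j$ and the holonomies of $l$ and $m$ vanish. We fix one, and put
$\bom=(\omega_1,\dots,\omega_{N-1},\Hol^\C_l)\tr$. Then, for every shape structure,
\begin{align}
\bom&=\bA(\Log\bz-i\pi\bff)+\bB(\Log\bz''-i\pi\bff''),\label{eq:omega}\\
\Hol^\C_m&=A_m\cdot(\Log\bz-i\pi\bff)+B_m\cdot(\Log\bz''-i\pi\bff'').\label{eq:Hm}
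\end{align}

The \emph{$1$-loop invariant} of Dimofte and Garoufalidis \cite{DG} is
\begin{equation}\label{eq:tau}
\tau(M,\gamma,X,\bz)=\pm\frac12
\det\big(\bA_\gamma\Delta_{\bz''}+\bB_\gamma\Delta_{\bz}^{-1}\big)
\prod_{k=1}^Nz_k^{f_k''}(z_k'')^{-f_k}.
\end{equation}
Put $\Pi(\bz)=\prod_kz_k^{f_k''}(z_k'')^{1-f_k}$. We have $z_kz_k'z_k''=-1$ and
$d\Log z_k''=-z_k'\,d\Log z_k$, so \eqref{eq:tau} can be read as a Jacobian:
\begin{equation}\label{eq:taujac}
\tau(M,\gamma,X,\bz)=\pm\frac{\Pi}{2}\det(\bA_\gamma-\bB_\gamma\Delta_{\bz'})
=\pm\frac{\Pi}{2}\det
\frac{\partial(\omega_1,\dots,\omega_{N-1},\Hol^\C_\gamma)}{\partial\Log\bz}.
\end{equation}
Finally, as in \cite{BAW}, we put
\begin{equation}\label{eq:R}
R(\bz)=-\frac12(\Log\bz-i\pi\bff)\cdot(\Log\bz''+i\pi\bff'')+\sum_{k=1}^N\Li(1/z_k).
\end{equation}

\subsection{The classical dilogarithm}

On the band $|\Im y|<\pi$, the function $\Li(-e^y)$ has derivative $-\Log(1+e^y)$
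and satisfies (see \cite{Za} and \cite[Appendix A]{AH})
\begin{gather}
\Li(-e^y)+\Li(-e^{-y})=-\frac{\pi^2}{6}-\frac{y^2}{2},\label{eq:Liinv}\\
\ell(y):=-\frac{i}{2\pi}\Li(-e^y)=\int_{\R+i0^+}\frac{e^{-iyv/\pi}}{4v^2\sinh v}\,dv.
\label{eq:Liint}
\end{gather}
The contour $\R+i0^+$ follows the real axis and passes above $0$. The Bloch--Wigner
function $D(z)=\Im\Li(z)+\arg(1-z)\log|z|$ satisfies $D(1/z)=-D(z)$, and $D(z)$ is
the volume of the ideal tetrahedron of shape $z$.

\subsection{Faddeev's quantum dilogarithm}

Let $\B$ satisfy $(\B+\B^{-1})\sqrt\hbar=1$. As in \cite{BAW} we take $\B>0$, that
is, $\hbar\leq1/4$; Remark~\ref{rem:large} covers the other values of $\hbar$. For
$|\Im Y|<1/(2\sqrt\hbar)$, one defines
$$
\Phi_\B(Y)=\exp\left(\frac14\int_{\R+i0^+}
\frac{e^{-2iYw}}{\sinh(\B w)\sinh(\B^{-1}w)}\,\frac{dw}{w}\right).
$$
This function satisfies the inversion relation \cite[Appendix A]{AK}
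\begin{equation}\label{eq:Phiinv}
\Phi_\B(Y)\Phi_\B(-Y)=e^{\frac{i\pi}{12}(\B^2+\B^{-2})}e^{i\pi Y^2}.
\end{equation}

The next proposition is our only estimate for $\Phi_\B$. The function $g$ already
appears in \cite[Proposition 2.6]{BAW}, and the idea of comparing the integral above
with \eqref{eq:Liint} goes back to \cite{AH}. What matters here is that the
remainder is bounded on the whole band.

\begin{proposition}\label{prop:Phi}
Let $\delta\in(0,\pi)$. The function
$$
g(y)=\frac{i}{2\pi}\,y\Log(1+e^y)+\frac i\pi\Li(-e^y)
$$
is bounded on the band $|\Im y|\leq\pi-\delta$. There is a constant $C_\delta$ such
that, for all $y$ in this band and all $\B>0$,
$$
\Phi_\B\left(\frac{y}{2\pi\sqrt\hbar}\right)
=\exp\left(-\frac{i}{2\pi\hbar}\Li(-e^y)+g(y)+\rho_\hbar(y)\right),
\qquad|\rho_\hbar(y)|\leq C_\delta\hbar .
$$
\end{proposition}

\begin{proof}
On the band, $g(y)$ tends to $0$ as $\Re y\to-\infty$, and \eqref{eq:Liinv} gives
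$g(y)+g(-y)=-i\pi/6$. Hence $g$ is bounded.

Put $\theta=\B\sqrt\hbar$. Then $1-\theta=\B^{-1}\sqrt\hbar$ and
$\theta(1-\theta)=\hbar$. For a function $\chi$, write
$$
\langle\chi\rangle=\frac14\int_{\R+i0^+}\frac{e^{-iyv/\pi}}{v\sinh v}\,\chi(v)\,dv .
$$
In the definition of $\Phi_\B$, substitute $w=\sqrt\hbar\,v$ and use
$$
\frac{1}{\sinh(\theta v)\sinh((1-\theta)v)}
=\frac{\coth(\theta v)+\coth((1-\theta)v)}{\sinh v}.
$$
This shows that $\Phi_\B(y/2\pi\sqrt\hbar)
=\exp\langle\coth(\theta v)+\coth((1-\theta)v)\rangle$.

The function $L(v)=\coth v-1/v$ is holomorphic near $\R$ and vanishes at $0$, and
$L''$ is bounded on $\R$. Since $\theta^{-1}+(1-\theta)^{-1}=\hbar^{-1}$, we have
$$
\coth(\theta v)+\coth((1-\theta)v)=\frac1{\hbar v}+L(v)+\Theta(v),
$$
where
$$
\Theta(v)=L(\theta v)+L((1-\theta)v)-L(v)
=-\int_0^{\theta v}\!\!\int_0^{(1-\theta)v}L''(p+p')\,dp'\,dp .
$$
We evaluate the three terms in turn. By \eqref{eq:Liint},
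$\langle1/v\rangle=\ell(y)$. Integrating by parts,
$$
\langle\coth v\rangle=\frac14\int_{\R+i0^+}\frac{1}{\sinh v}\,
\frac{d}{dv}\left(\frac{e^{-iyv/\pi}}{v}\right)dv=y\ell'(y)-\ell(y),
$$
so $\langle L\rangle=y\ell'(y)-2\ell(y)=g(y)$. Finally,
$|\Theta(v)|\leq\hbar v^2\sup_\R|L''|$ for real $v$. The integrand of
$\rho_\hbar=\langle\Theta\rangle$ therefore has no pole at $0$, and moving the
contour to $\R$ gives
$$
|\rho_\hbar(y)|\leq\frac\hbar4\sup_\R|L''|
\int_\R\frac{v\,e^{(1-\delta/\pi)|v|}}{\sinh v}\,dv=C_\delta\hbar .\qedhere
$$
\end{proof}

\begin{remark}\label{rem:large}
If $\hbar>1/4$, then $|\B|=1$ and $\theta,1-\theta$ are complex conjugates with real
part $1/2$. The points $p+p'$ stay in a closed double sector around $\R$ which meets
$i\R$ only at $0$, and $L''$ is bounded there. So the proof applies, with a constant
depending also on $\hbar$. The constant in \eqref{eq:Phiinv} still has modulus $1$.
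This is all that the proof of Theorem~\ref{thm:J}(1) requires of $\Phi_\B$.
\end{remark}

\subsection{The Teichm\"uller TQFT}

Let $\alpha\in\mathscr A_X$, and let $c_k$ be the angle at the edge $03$ of $T_k$.
Thus $c_k=a_k'$ if $\varepsilon_k=1$, and $c_k=a_k''$ if $\varepsilon_k=-1$. In the
normalization of \cite{BAW}, the partition function of \cite{AK} is
\begin{equation}\label{eq:Zdef}
\mathscr Z_\hbar(X,\alpha)=\int_{\R^N}\mathcal K_X(\mathbf t)\prod_{k=1}^N
\frac{\exp\big(\varepsilon_kc_kt_k/\sqrt\hbar\big)}
{\Phi_\B\Big(\varepsilon_k\Big(t_k-\frac{i(\pi-a_k)}{2\pi\sqrt\hbar}\Big)\Big)^{\varepsilon_k}}
\,d\mathbf t,
\end{equation}
where $\mathcal K_X(\mathbf t)=\int_{\R^{2N}}e^{2\pi i\,\mathbf t\tr\mathcal X_0\mathbf x}\,
\boldsymbol\delta(\mathcal A\mathbf x+\mathcal B\mathbf t)\,d\mathbf x$ and
$\boldsymbol\delta$ is the Dirac distribution on $\R^{2N}$. If $\mathcal A$ is
invertible, a linear change of variables gives
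\begin{equation}\label{eq:K}
\mathcal K_X(\mathbf t)=|\det\mathcal A|^{-1}
\exp\big(-2\pi i\,\mathbf t\tr\mathcal X_0\mathcal A^{-1}\mathcal B\,\mathbf t\big).
\end{equation}

\subsection{Laplace's method}

We need the following form of Laplace's classical method. Its hypotheses hold on all
of $\R^n$, so the usual rescaling argument needs no cut-off.

\begin{lemma}\label{lem:Laplace}
Let $S,\psi\colon\R^n\to\C$ be smooth. Suppose that $S(0)=0$, that $\nabla S(0)=0$,
and that $\Re\Hess S$ is negative definite everywhere. Suppose also that the
derivatives of $S$ of orders $2,3,4$ and those of $\psi$ of orders $0,1,2$ are
bounded. If $\rho_\eta$ are continuous functions with $\sup|\rho_\eta|=O(\eta)$,
then as $\eta\to0^+$,
$$
\int_{\R^n}\psi\,e^{S/\eta+\rho_\eta}\,d\br
=(2\pi\eta)^{n/2}\left(\frac{\psi(0)}{\sqrt{\det(-\Hess S(0))}}+O(\eta)\right).
$$
\end{lemma}

\begin{proof}
Choose $c>0$ with $\Re\Hess S\leq-2c\,\mathrm{Id}$ on the unit ball. Then
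$\Re S(\br)\leq-c\min(|\br|^2,|\br|)$, by Taylor's formula inside the ball and by
concavity outside it. For $t\in[-1,1]$, put
$$
S_t(\bv)=\int_0^1(1-p)\,\bv\tr\Hess S(pt\bv)\,\bv\,dp,\qquad
I(t)=\int_{\R^n}\psi(t\bv)\,e^{S_t(\bv)}\,d\bv .
$$
For $t\neq0$ we have $S_t(\bv)=t^{-2}S(t\bv)$. Hence
$\Re S_t(\bv)\leq-c\min(|\bv|^2,|\bv|)$ for all $t\in[-1,1]$. Also
$\partial_tS_t=O(|\bv|^3)$ and $\partial_t^2S_t=O(|\bv|^4)$. So the integrand of
$I(t)$ and its first two derivatives in $t$ are $O((1+|\bv|)^6e^{-c|\bv|})$,
uniformly in $t$, and $I$ is of class $C^2$. The substitution $\bv\mapsto-\bv$ shows
that $I$ is even. Therefore $I(t)=I(0)+O(t^2)$, and $I(0)$ is the Gaussian integral
$(2\pi)^{n/2}\psi(0)/\sqrt{\det(-\Hess S(0))}$.

If $\rho_\eta=0$, the integral in the statement equals $\eta^{n/2}I(\sqrt\eta)$. In
general $e^{\rho_\eta}=1+O(\eta)$ uniformly, and the bound on $\Re S_t$ shows that
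the integral changes by $O(\eta^{n/2+1})$.
\end{proof}

The implied constant depends only on $n$, on $c$ and on the bounds in the hypotheses.

\section{Asymptotics of the partition functions}\label{sec:Z}

From now on, $X$ is FAMED for $l$.

\subsection{Edge coordinates and the potential function}

For $\bs\in\C^N$, put
$$
\mathbf y=i\pi(\mathbf 1-\bff)+\bB\tr\bs,\qquad z_k=-e^{-y_k},
$$
where $\mathbf 1=(1,\dots,1)\tr$. Let $\mathscr U$ be the convex open set where
$0<\Im y_k<\pi$ for all $k$. Since $\bB$ is invertible, $\bs\mapsto\bz$ identifies
$\mathscr U$ with the set of shape structures. On $\mathscr U$ we have
\begin{equation}\label{eq:coord}
\Log\bz-i\pi\bff=-\bB\tr\bs,\qquad\Log z_k''=\Log(1+e^{y_k}),\qquad
z_k'=\frac1{1+e^{-y_k}}.
\end{equation}
Define a quadratic polynomial $P$, the potential function $W$ and the integrand
$F_\hbar$ by
\begin{gather*}
P(\bs)=-\frac i2\,\bs\tr\bA\bB\tr\bs+\pi\,\bs\tr\bB\bff'',\qquad
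W(\bs)=P(\bs)-i\sum_{k=1}^N\Li(-e^{y_k}),\\
F_\hbar(\bs)=e^{\frac{P(\bs)}{2\pi\hbar}}
\prod_{k=1}^N\Phi_\B\left(\frac{y_k}{2\pi\sqrt\hbar}\right).
\end{gather*}
For $\lambda\in\R$, put $W_\lambda(\bs)=W(\bs)+\lambda s_N$. By
Proposition~\ref{prop:Phi},
\begin{equation}\label{eq:F}
F_\hbar(\bs)\,e^{\frac{\lambda s_N}{2\pi\hbar}}
=\exp\left(\frac{W_\lambda(\bs)}{2\pi\hbar}+\sum_kg(y_k)+\sum_k\rho_\hbar(y_k)\right).
\end{equation}
Finally, we define the class $\hat m$ by
$$
\boldsymbol\kappa=(\bB\tr)^{-1}B_m\in\Q^N,\qquad q=-\kappa_N,\qquad\hat m=m+ql .
$$
We write $\Hess_nW$ for the Hessian of $W$ in the variables $s_1,\dots,s_n$.

\begin{proposition}\label{prop:W}
The following hold at every point of $\mathscr U$.
\begin{enumerate}
\item $\nabla W=i\bom=i(\omega_1,\dots,\omega_{N-1},\Hol^\C_l)\tr$.
\item $\Hess W=i\big(\bB\Delta_{\bz'}\bB\tr-\bA\bB\tr\big)$, and its real part is
negative definite.
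\item $\Hol^\C_{\hat m}=2s_N+\sum_{j<N}\kappa_j\omega_j$.
\item The determinants of $\Hess_NW$ and $\Hess_{N-1}W$ are non-zero, and
\begin{align*}
|\Pi\det\Hess_NW|&=2\,|\det\bB|\,|\tau(M,l,X,\bz)|,\\
|\Pi\det\Hess_{N-1}W|&=|\det\bB|\,|\tau(M,\hat m,X,\bz)|.
\end{align*}
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The matrix $\bA\bB\tr$ is symmetric, so
$\nabla W=-i\bA\bB\tr\bs+\pi\bB\bff''+i\bB\Log\bz''$. This equals $i\bom$ by
\eqref{eq:omega} and \eqref{eq:coord}.

(2) Differentiate once more. The real part is $-\bB\Delta_{\Im\bz'}\bB\tr$, and
$\Im z_k'>0$.

(3) By \eqref{eq:symp}, \eqref{eq:omega} and \eqref{eq:coord}, we have
$\Log\bz''-i\pi\bff''=\bA\tr\bs+\bB^{-1}\bom$. Then \eqref{eq:Hm} becomes
$$
\Hol^\C_m=\bs\cdot(\bA B_m-\bB A_m)+B_m\cdot\bB^{-1}\bom
=2s_N+\boldsymbol\kappa\cdot\bom ,
$$
and the last term of $\boldsymbol\kappa\cdot\bom$ is $-q\Hol^\C_l$.

(4) A complex symmetric matrix with definite real part is invertible, which gives
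the first claim. By \eqref{eq:taujac} and \eqref{eq:coord}, the Jacobian of
$(\omega_1,\dots,\omega_{N-1},\Hol^\C_\gamma)$ with respect to $\bs$ is
$\pm2\det\bB\cdot\tau(M,\gamma,X,\bz)/\Pi$. For $\gamma=l$, it equals
$\det(-i\Hess_NW)$ by (1). For $\gamma=\hat m$, part (3) lets us replace the last
function by $2s_N$, so the Jacobian equals $2\det(-i\Hess_{N-1}W)$.
\end{proof}

\subsection{Expression of the partition function}

For $\alpha\in\mathscr A_X$, let $\bs_\alpha\in\mathscr U$ be the point corresponding
to $\bz(\alpha)$. Put $\bsig=\Im\bs_\alpha$ and $\lambda=\lambda_X(\alpha)$. Taking
imaginary parts in \eqref{eq:coord}, in \eqref{eq:omega} and in
Proposition~\ref{prop:W}(3), we get
\begin{equation}\label{eq:angles}
\ba=\pi\bff-\bB\tr\bsig,\qquad
\bA(\ba-\pi\bff)+\bB(\ba''-\pi\bff'')=\lambda\be_N,\qquad
\mu_X(\alpha)=2\sigma_N .
\end{equation}
For any $(\bsig,\lambda)\in\R^{N+1}$, the first two equations have a unique solution
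$(\ba,\ba'')$, which is an affine function of $(\bsig,\lambda)$. This solution is an
angle structure exactly when $a_k>0$, $a_k''>0$ and $a_k+a_k''<\pi$ for all $k$. So
$\alpha\mapsto(\bsig,\lambda)$ identifies $\mathscr A_X$ with a non-empty
\emph{open convex} set $\Omega\subset\R^{N+1}$.

The contour attached to $\alpha$ is $\mathscr Y_\alpha=\bs_\alpha+\R^N=\R^N+i\bsig$.
For $\bs=\br+i\bsig$ on it, we have $y_k=h_k+i(\pi-a_k)$, where $\bh=\bB\tr\br$. By
\eqref{eq:angles}, $\bA\bB\tr\bsig+\pi\bB\bff''+\lambda\be_N=\bB\ba''$. Expanding
$P$ therefore gives
\begin{equation}\label{eq:P}
P(\bs)+\lambda s_N=-\frac i2\,\bh\tr\bB^{-1}\bA\,\bh+\ba''\cdot\bh
+(\text{an imaginary constant})\qquad\text{on }\mathscr Y_\alpha .
\end{equation}

\begin{lemma}\label{lem:vol}
Let $\alpha\in\mathscr A_X$ and $\lambda=\lambda_X(\alpha)$. On $\mathscr Y_\alpha$,
the function $\Re W_\lambda$ attains its maximum at $\bs_\alpha$, with value
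$-\Vol(\alpha)$. If all the angles of $\alpha$ are at least $\delta$, then
\begin{equation}\label{eq:decay}
\left|F_\hbar(\bs)\,e^{\frac{\lambda s_N}{2\pi\hbar}}\right|
\leq C\exp\left(\frac{\Re W_\lambda(\bs)}{2\pi\hbar}\right)
\leq C\exp\left(-\frac{\delta}{2\pi\hbar}\sum_k|h_k|\right)
\qquad\text{on }\mathscr Y_\alpha,
\end{equation}
where $C$ depends only on $\delta$ and $N$.
\end{lemma}

\begin{proof}
By \eqref{eq:P}, $\Re W_\lambda=\sum_ku_k(h_k)$, where
$$
u_k(h)=a_k''h+\Im\Li\big(-e^{h+i(\pi-a_k)}\big).
$$
These functions are concave by Proposition~\ref{prop:W}(2). The derivative
$u_k'(h_k)=a_k''-\arg z_k''$ vanishes at $\bs_\alpha$. At that point $-e^{y_k}=1/z_k$,
$h_k=\log|1/z_k|$ and $a_k''=\arg(1-1/z_k)$, so $u_k=D(1/z_k)=-D(z_k)$. This proves
the first claim.

As $h\to-\infty$ we have $u_k(h)=a_k''h+o(1)$. As $h\to+\infty$, \eqref{eq:Liinv}
gives $u_k(h)=-a_k'h+o(1)$. A concave function lies below its asymptotes, so
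$u_k(h)\leq-\delta|h|$. This is the second inequality in \eqref{eq:decay}. The first
follows from \eqref{eq:F} and Proposition~\ref{prop:Phi}.
\end{proof}

\begin{proposition}\label{prop:Z}
Put $c_\hbar=|\det\bB|\,|\det\mathcal A|^{-1}(2\pi\sqrt\hbar)^{-N}$. For all
$\alpha\in\mathscr A_X$,
\begin{equation}\label{eq:Z}
|\mathscr Z_\hbar(X,\alpha)|=c_\hbar\left|\int_{\mathscr Y_\alpha}
F_\hbar(\bs)\,e^{\frac{\lambda_X(\alpha)s_N}{2\pi\hbar}}\,d\bs\right|.
\end{equation}
The integral converges absolutely, and depends on $\alpha$ only through
$\lambda_X(\alpha)$.
\end{proposition}

\begin{proof}
Substitute $\mathbf t=-\bh/(2\pi\sqrt\hbar)$ in \eqref{eq:Zdef}, and put
$Y_k=y_k/(2\pi\sqrt\hbar)$. If $\varepsilon_k=-1$, the $k$-th factor is
$e^{a_k''h_k/2\pi\hbar}\,\Phi_\B(Y_k)$. If $\varepsilon_k=1$, it is
$e^{-a_k'h_k/2\pi\hbar}/\Phi_\B(-Y_k)$. By \eqref{eq:Phiinv} and
$\pi-a_k-a_k'=a_k''$, the latter equals
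$$
\exp\left(\frac{a_k''h_k-\frac i2h_k^2}{2\pi\hbar}\right)\Phi_\B(Y_k)
$$
up to a constant of modulus $1$. Multiply these factors by \eqref{eq:K}. By the FAMED
identity \eqref{eq:FAMED}, the quadratic terms add up to
$-\frac i2\bh\tr\bB^{-1}\bA\bh/2\pi\hbar$. Now \eqref{eq:P} and
$d\bh=|\det\bB|\,d\br$ give \eqref{eq:Z}.

Fix $\lambda$, and let $\Sigma_\lambda=\{\bsig\mid(\bsig,\lambda)\in\Omega\}$, an open
convex set. By \eqref{eq:decay}, the integral
$$
\int_{\R^N}F_\hbar(\bs+\br)\,e^{\frac{\lambda(s_N+r_N)}{2\pi\hbar}}\,d\br
$$
converges absolutely and locally uniformly for $\bs\in\R^N+i\Sigma_\lambda$. It is
thus a holomorphic function of $\bs$. It is invariant under real translations, so all
its partial derivatives vanish and it is constant.
\end{proof}

\subsection{Asymptotic expansion formula}\label{sub:expansion}

We view $\R^{N-1}$ as the subspace $r_N=0$ of $\R^N$. The first case of the next
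proposition will give Theorem~\ref{thm:Z}, and the second will give
Theorem~\ref{thm:J}.

\begin{proposition}\label{prop:asymp}
Let $(n,\gamma,d)$ be $(N,l,2)$ or $(N-1,\hat m,1)$. Let $\lambda\in\R$, and let
$\bs\in\mathscr U$ be a point, with shapes $\bz$, at which
$\partial W_\lambda/\partial s_j=0$ for all $j\leq n$. Then as $\hbar\to0^+$,
$$
\left|\int_{\R^n}F_\hbar(\bs+\br)\,e^{\frac{\lambda(s_N+r_N)}{2\pi\hbar}}\,d\br\right|
=(2\pi\sqrt\hbar)^n\,
\frac{\big|e^{\frac i\pi R(\bz)}\big|\;e^{\frac{\Re W_\lambda(\bs)}{2\pi\hbar}}}
{\sqrt{d\,|\det\bB|\,|\tau(M,\gamma,X,\bz)|}}\,\big(1+O(\hbar)\big).
$$
\end{proposition}

\begin{proof}
In view of \eqref{eq:F}, we apply Lemma~\ref{lem:Laplace} with $\eta=2\pi\hbar$ and
$$
S(\br)=W_\lambda(\bs+\br)-W_\lambda(\bs),\qquad
\psi=\exp\sum_kg(y_k),\qquad\rho_\eta=\sum_k\rho_\hbar(y_k),
$$
where the $y_k$ are evaluated at $\bs+\br$. Each $y_k$ stays on a horizontal line in
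the band $|\Im y|<\pi$. The functions $g(y)$ and $(1+e^{-y})^{-1}$ are bounded on every
closed sub-band, and by Cauchy's estimates so is each of their derivatives. The
hypotheses of the lemma now follow from Propositions~\ref{prop:Phi} and
\ref{prop:W}(2). The modulus of the integral is therefore
$$
(2\pi\sqrt\hbar)^n\,e^{\frac{\Re W_\lambda(\bs)}{2\pi\hbar}}\,
\frac{|\psi(0)|}{\sqrt{|\det\Hess_nW(\bs)|}}\,\big(1+O(\hbar)\big).
$$
By Proposition~\ref{prop:W}(4), it remains to check that
$|\psi(0)|\,|\Pi|^{1/2}=|e^{iR/\pi}|$. Since $y_k=i\pi-\Log z_k$, we have
$$
g(y_k)=-\frac12\Log z_k''-\frac{i}{2\pi}\Log z_k\Log z_k''+\frac i\pi\Li(1/z_k).
$$
Comparing with \eqref{eq:R}, we find
$$
\sum_k\left(g(y_k)+\frac{f_k''}{2}\Log z_k+\frac{1-f_k}{2}\Log z_k''\right)
=\frac i\pi R(\bz)+\frac{i\pi}{2}\,\bff\cdot\bff'',
$$
and we conclude by taking real parts.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Z}]
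Put $\lambda=\lambda_X(\alpha)$. By Proposition~\ref{prop:Z}, we may integrate over
$\mathscr Y_{\alpha'}$ for any $\alpha'\in\mathscr A_X$ with
$\lambda_X(\alpha')=\lambda$.

(1) Use the first inequality in \eqref{eq:decay}. Then apply Lemma~\ref{lem:Laplace}
with $\psi=1$, $\rho_\eta=0$ and
$S(\br)=\Re W_\lambda(\bs_{\alpha'}+\br)+\Vol(\alpha')$, which has its maximum $0$ at
the origin by Lemma~\ref{lem:vol}. This gives
$|\mathscr Z_\hbar(X,\alpha)|=O\big(e^{-\Vol(\alpha')/2\pi\hbar}\big)$ for each such
$\alpha'$, and (1) follows.

(2) Take for $\alpha'$ the arguments of $\bz$. At $\bs_{\alpha'}$ we have
$\bom=i\lambda\be_N$, so $\nabla W_\lambda=0$ by Proposition~\ref{prop:W}(1), and
$\Re W_\lambda=-\Vol(\bz)$ by Lemma~\ref{lem:vol}. Apply Proposition~\ref{prop:asymp}
with $n=N$ and multiply by $c_\hbar$. The resulting constant is
$|\det\mathcal A|^{-1}\sqrt{|\det\bB|/2}$, as claimed. The limit follows because
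$\tau\neq0$, by Proposition~\ref{prop:W}(4).
\end{proof}

\section{Asymptotics of Jones functions}\label{sec:J}

\subsection{Existence of the Jones function}

Let $\Sigma\subset\R^N$ be the projection of $\Omega$ that forgets $\lambda$. It is
open and convex. By \eqref{eq:angles}, the map $\bs\mapsto2s_N$ sends $\R^N+i\Sigma$
onto
$$
\mathcal W=\R+i\mu_X(\mathscr A_X),
$$
which is thus an open horizontal band. For $\x\in\mathcal W$, we define
\begin{equation}\label{eq:J}
\mathfrak J_X(\hbar,\x)=\frac{c_\hbar}{2}\int_{\R^{N-1}}F_\hbar(\bs+\br)\,d\br,
\qquad\text{for any }\bs\in\R^N+i\Sigma\text{ with }2s_N=\x .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:J}(1)]
We first show that \eqref{eq:J} is well defined. Every point of $\R^N+i\Sigma$ has a
neighborhood of the form $\R^N+i\Sigma_\lambda$, and the factor
$e^{\lambda s_N/2\pi\hbar}$ is constant along $\bs+\R^{N-1}$. By \eqref{eq:decay}, the
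integral in \eqref{eq:J} therefore converges absolutely and locally uniformly, and it
is holomorphic in $\bs$. It is invariant under real translations of
$s_1,\dots,s_{N-1}$, so its derivatives in these variables vanish. As $\R^N+i\Sigma$
is convex, it is a holomorphic function of $s_N$ alone.

Now integrate over $s_1,\dots,s_{N-1}$ first in \eqref{eq:Z}, and put $\x=2s_N$. By
\eqref{eq:angles}, the variable $\x$ runs over $\R+i\mu_X(\alpha)$. Fubini's theorem
gives the required identity.
\end{proof}

\subsection{Asymptotic expansion formula of the Jones function}

\begin{proof}[Proof of Theorem~\ref{thm:J}(2)]
By parts (1) and (3) of Proposition~\ref{prop:W}, a point $\bs\in\mathscr U$ solves the
edge equations with $\Hol^\C_{\hat m}=\x$ if and only if
\begin{equation}\label{eq:crit}
\frac{\partial W}{\partial s_1}=\dots=\frac{\partial W}{\partial s_{N-1}}=0,
\qquad2s_N=\x .
\end{equation}

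\smallskip
\noindent\underline{Step 1: The critical point.}
Since $X$ is geometric, \eqref{eq:crit} has a solution $\bs_0$ for $\x=0$, namely the
complete structure. The matrix $\Hess_{N-1}W$ is invertible. By the implicit function
theorem, there is a solution $\bs_\x\in\mathscr U$ depending holomorphically on $\x$ in
a disc $\mathcal O$ centered at $0$. Let $\bz_\x$ be its shapes. Their arguments form
an angle structure, so $\Im\bs_\x\in\Sigma$ and $\x\in\mathcal W$.

Uniqueness follows from the classical Noshiro--Warschawski argument. Suppose that
$\bs_\x+\bv\in\mathscr U$ is also a solution. Then $v_N=0$, and the two gradients of
$W$ differ by a multiple of $\be_N$. Since $\mathscr U$ is convex and $\Hess W$ is
symmetric,
$$
0=\Re\Big(\overline{\bv}\cdot\big(\nabla W(\bs_\x+\bv)-\nabla W(\bs_\x)\big)\Big)
=\int_0^1\overline{\bv}\tr\big(\Re\Hess W(\bs_\x+t\bv)\big)\bv\,dt .
$$
By Proposition~\ref{prop:W}(2), this forces $\bv=0$.

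\smallskip
\noindent\underline{Step 2: The critical value.}
By \eqref{eq:crit} and Proposition~\ref{prop:W}(1),
$$
\frac{d}{d\x}W(\bs_\x)=\frac12\frac{\partial W}{\partial s_N}(\bs_\x)
=\frac i2\Hol^\C_l(\bz_\x)=i\phi_{\hat m,l}'(\x).
$$
At the complete structure $\lambda=0$, so Lemma~\ref{lem:vol} gives
$\Re W(\bs_0)=-\Vol(M)=\Re\big(i\phi_{\hat m,l}(0)\big)$. Hence
$\Re W(\bs_\x)=\Re\big(i\phi_{\hat m,l}(\x)\big)$ on $\mathcal O$.

\smallskip
\noindent\underline{Step 3: The expansion.}
Take $\bs=\bs_\x$ in \eqref{eq:J}, and apply Proposition~\ref{prop:asymp} with $n=N-1$
and $\lambda=0$. We obtain
$$
|\mathfrak J_X(\hbar,\x)|=
\frac{1}{2\pi\sqrt\hbar}\cdot\frac{\sqrt{|\det\bB|}}{2\,|\det\mathcal A|}\cdot
\frac{\big|e^{\frac i\pi R(\bz_\x)}\,e^{\frac{i}{2\pi\hbar}\phi_{\hat m,l}(\x)}\big|}
{\sqrt{|\tau(M,\hat m,X,\bz_\x)|}}\,\big(1+O(\hbar)\big),
$$
which is the formula in the theorem. The constants in Lemma~\ref{lem:Laplace} can be
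chosen uniformly when $\x$ ranges over a compact subset of $\mathcal O$, so the error
term is uniform there. Finally, $\tau\neq0$ by Proposition~\ref{prop:W}(4), and taking
$\x=0$ gives $2\pi\hbar\log|\mathfrak J_X(\hbar,0)|\to-\Vol(M)$.
\end{proof}

\begin{example}\label{ex:41}
For Thurston's triangulation of the figure-eight knot complement, with $l$ the
preferred longitude and $m$ the meridian, the data of \cite[Section 1.1]{BAW} give
$|\det\mathcal A|=1$ and
$$
\bA=\begin{pmatrix}1&-2\\0&4\end{pmatrix},\qquad
\bB=\begin{pmatrix}-1&-1\\0&2\end{pmatrix},\qquad
A_m=\begin{pmatrix}0\\1\end{pmatrix},\qquad B_m=\begin{pmatrix}1\\1\end{pmatrix}.
$$
Then $\boldsymbol\kappa=(-1,0)\tr$, so $\hat m=m$, and \eqref{eq:J} is an integral in
one variable. At the complete structure all shapes equal $e^{i\pi/3}$. Hence
$\Hess_1W=i(z_1'+z_2'-1)=-\sqrt3$ and $\Re\big(g(y_1)+g(y_2)\big)=\Vol(M)/\pi$, and we
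find
$$
|\mathfrak J_X(\hbar,0)|=\frac{3^{-1/4}}{2\pi\sqrt\hbar}\,
\exp\left(-\frac{\Vol(M)}{2\pi}\Big(\frac1\hbar-2\Big)\right)\big(1+O(\hbar)\big).
$$
\end{example}

\end{document}
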